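# Reflection length is a rational combination of characters: a short proof of distance integrality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foster-Greenwood and Kriloff proved that the Cayley graph of an irreducible complex reflection group, with respect to all its reflections, has integral distance spectrum. Their proof uses the Shephard–Todd classification and a computer. A classification-free proof follows from recent work of Poddar, based on cyclotomic Galois theory. We give a self-contained one-page proof that uses only linear algebra. The idea is that reflection length is a polynomial in characters, and a product of characters is a character.

## 1. Introduction

A *reflection* of a finite-dimensional complex vector space $V$ is a linear map of finite order whose fixed space is a hyperplane. A *complex reflection group* is a finite group $W\le \mathrm{GL}(V)$ generated by reflections. Let $T$ be the set of all reflections in $W$, and let $\ell(g)$ be the least number of reflections with product $g$. In the Cayley graph $\Gamma(W,T)$, elements $x,y$ are adjacent when $xy^{-1}\in T$. Its adjacency and distance matrices are

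$$A=\big(1_T(xy^{-1})\big)_{x,y\in W},\qquad D=\big(\ell(xy^{-1})\big)_{x,y\in W}.$$

**Theorem 1.** *For every complex reflection group $W$, all eigenvalues of $D$ are integers.*

For irreducible $W$ this is the main theorem of Foster-Greenwood and Kriloff [FK, Theorem 5.4]. We do not need irreducibility.

### Previous results

Renteln [R] proved the theorem for real reflection groups, where $\ell(g)$ is the codimension of the fixed space of $g$. That equality fails for general complex reflection groups. Foster-Greenwood and Kriloff showed that nevertheless

$$\ell(g^k)=\ell(g)\quad\text{whenever $k$ is coprime to the order of $g$,}\tag{$*$}$$

and deduced the theorem by character theory and Galois theory. They proved $(*)$ by constructing automorphisms for the groups $G(r,p,n)$, and by computer for the 34 exceptional groups.

General results on Cayley graphs give a second proof. Ilić [I] showed for cyclic groups, and Klotz and Sander [KS] for abelian groups, that a connected Cayley graph with integral adjacency spectrum has integral distance spectrum. For an arbitrary finite group, call a Cayley graph *normal* if its connection set is closed under conjugation. Godsil and Spiga [GS] showed that a normal Cayley graph has integral adjacency spectrum exactly when its connection set is *power-closed*: with each element $s$, it contains all generators of $\langle s\rangle$.

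In 2026 Poddar [P, Theorem 3.1] determined the field generated by the eigenvalues of a symmetric matrix $(f(xy^{-1}))$, where $f$ is a rational-valued class function. It is the subfield of a cyclotomic field fixed by those automorphisms $\zeta\mapsto\zeta^k$ for which $f(g^k)=f(g)$ for all $g$. Poddar deduced that the adjacency and distance eigenvalues of a connected normal Cayley graph generate fields of the same degree. Together with [GS], this implies Theorem 1 without the classification. It is the simplest proof that I know of in the literature.

One can also derive $(*)$ from Burnside's theorem that coprime power maps respect multiplication of conjugacy classes. See [H] for that theorem, and [L] for related character-free arguments. One must then still pass from $(*)$ to the spectrum.

### What is new

The contribution of this note is the proof. All the routes above for general $W$ pass through invariance under the power maps $g\mapsto g^k$. We eliminate that intermediate statement, together with the theory used to prove it and to apply it. Instead we show directly that $\ell$ is a rational linear combination of characters.

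| Ingredient | [FK] | [P] with [GS] | This proof |
|---|---|---|---|
| Classification and computer calculation | yes | no | no |
| Schur's lemma and decomposition into irreducibles | yes | yes | no |
| Inversion of the character table | no | yes | no |
| Galois theory of cyclotomic fields | yes | yes | no |
| Power maps or rational conjugacy classes | yes | yes | no |

The complete proof occupies Sections 2 and 3. Its inputs are four elementary facts:

- A real symmetric matrix is diagonalizable.
- The trace of an idempotent matrix is its rank.
- $\operatorname{tr}(X\otimes Y)=\operatorname{tr}X\cdot\operatorname{tr}Y$.
- A rational root of a monic integer polynomial is an integer.

Section 4, which is not needed for Theorem 1, shows that the same argument reproves Poddar's equality of degrees. It also obtains $(*)$ as a corollary.

The individual devices are classical. Lemma 2 is a form of Fourier inversion. In the language of association schemes, it reflects the rationality of the Krein parameters of a group scheme; see [BI, §II.7], and [LM] for the related Galois fusions. Summing a character over reflections one hyperplane at a time is familiar from the theory of generalized Coxeter numbers (see, for example, [D]). Reading distances from walk counts is standard. Extracting the support of a function by a polynomial is the Schur–Wielandt principle [W, §22].

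## 2. A lemma on traces

Let $G$ be a finite group. A *character* is the function $g\mapsto\operatorname{tr}\rho(g)$ for any finite-dimensional complex representation $\rho$, irreducible or not. Let $\mathcal R$ be the set of rational linear combinations of characters of $G$. It has two properties.

**(R1)** *$\mathcal R$ is a ring under pointwise operations and contains the rational constants.* Indeed, the product of two characters is the character of the tensor product, and the constant $1$ is the trivial character.

**(R2)** *If $\varphi\in\mathcal R$ and $U$ is a subgroup of $G$, then $\sum_{u\in U}\varphi(u)\in\mathbb Q$.* Indeed, for every representation $\rho$ the matrix $|U|^{-1}\sum_{u\in U}\rho(u)$ is idempotent, so its trace is an integer.

Call $f:G\to\mathbb R$ a *symmetric class function* if $f(xgx^{-1})=f(g)=f(g^{-1})$ for all $x,g\in G$. Put $M_f=(f(xy^{-1}))_{x,y\in G}$. If $L_g$ denotes left multiplication by $g$ on the group algebra $\mathbb CG$, then

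$$M_f=\sum_{g\in G} f(g)L_g .$$

**Lemma 2.** *For a symmetric class function $f$, the following are equivalent:*

(a) *$f\in\mathcal R$;*

(b) *$\sum_{g\in G}f(g)\chi(g)\in\mathbb Q$ for every character $\chi$;*

(c) *all eigenvalues of $M_f$ are rational.*

*Proof.* By (R1) and (R2), (a) implies (b).

The matrix $M_f$ is real and symmetric, so $\mathbb CG$ is the direct sum of its eigenspaces $E_\lambda$. Since $f$ is a class function, $M_f$ commutes with every $L_g$. Thus each $E_\lambda$ is a representation of $G$. Let $\chi_\lambda$ be its character.

Taking the trace of $M_f$ on $E_\lambda$ gives

$$\lambda\dim E_\lambda=\sum_{g\in G}f(g)\chi_\lambda(g),$$

so (b) implies (c).

On $\mathbb CG$, the trace of $L_x$ is $|G|$ if $x=1$ and $0$ otherwise. Taking the trace of $L_gM_f$ therefore gives

$$|G|\,f(g)=|G|\,f(g^{-1})=\operatorname{tr}(L_gM_f)=\sum_\lambda\lambda\,\chi_\lambda(g),$$

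so (c) implies (a). ∎

## 3. Proof of Theorem 1

Take $G=W$. For $m\ge0$, let $b_m(g)$ be the number of ways to write $g$ as an ordered product of $m$ elements of $T\cup\{1\}$, the empty product being $1$. The set $T$ is closed under conjugation and inversion, so $1_T$, $b_m$ and $\ell$ are symmetric class functions.

**Step 1: $A$ has rational eigenvalues.** For each reflecting hyperplane $H$, let $W_H$ be the subgroup of $W$ fixing $H$ pointwise. Then $T$ is the disjoint union of the sets $W_H\setminus\{1\}$. By (R2), every character $\chi$ satisfies

$$\sum_{t\in T}\chi(t)=\sum_H\Big(-\chi(1)+\sum_{w\in W_H}\chi(w)\Big)\in\mathbb Q .$$

By Lemma 2, (b)⇒(c), the eigenvalues of $A=M_{1_T}$ are rational.

**Step 2: each $b_m$ lies in $\mathcal R$.** We have

$$M_{b_m}=\Big(\sum_{t\in T\cup\{1\}}L_t\Big)^m=(I+A)^m .$$

This matrix has rational eigenvalues by Step 1. By Lemma 2, (c)⇒(a), we get $b_m\in\mathcal R$.

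**Step 3: $\ell$ lies in $\mathcal R$.** Let $d=\max\ell$. Choose a positive integer $N$ with $b_m(g)\le N$ for all $g\in W$ and $m<d$. The polynomial

$$P(z)=\prod_{j=1}^N\Big(1-\frac zj\Big)\in\mathbb Q[z]$$

equals $1$ at $z=0$ and vanishes at $z=1,\dots,N$. Now $b_m(g)=0$ exactly when $m<\ell(g)$. Hence $P(b_m(g))$ is $1$ for $0\le m<\ell(g)$ and $0$ for $\ell(g)\le m<d$. Therefore

$$\ell(g)=\sum_{m=0}^{d-1}P\big(b_m(g)\big)\qquad\text{for all }g\in W.$$

By Step 2 and (R1), $\ell\in\mathcal R$.

By Lemma 2, (a)⇒(c), the eigenvalues of $D=M_\ell$ are rational. They are roots of the monic integer polynomial $\det(zI-D)$, so they are integers. ∎

## 4. Consequences of the argument

Reflections entered only in Step 1. The other two steps give the following statement, which contains Poddar's equality of degrees, still without Galois theory.

**Proposition 3.** *Let $G$ be a finite group, and let $S\subseteq G\setminus\{1\}$ be a generating set closed under conjugation and inversion. Let $A$ and $D$ be the adjacency and distance matrices of $\Gamma(G,S)$. For a subfield $K\subseteq\mathbb R$, the following are equivalent:*

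(i) *the eigenvalues of $A$ lie in $K$;*

(ii) *the eigenvalues of $D$ lie in $K$;*

(iii) *for every function $F:\mathbb Z\to K$, the eigenvalues of $(F(D_{xy}))_{x,y\in G}$ lie in $K$.*

*Proof.* Let $\mathcal R_K$ be the $K$-span of the characters. Properties (R1) and (R2) and Lemma 2 hold, with the same proofs, with $K$ and $\mathcal R_K$ in place of $\mathbb Q$ and $\mathcal R$. Write $\ell_S$ for word length with respect to $S$.

If (i) holds, Steps 2 and 3 with $S$ in place of $T$ give $\ell_S\in\mathcal R_K$, and hence (ii).

If (ii) holds, then $\ell_S\in\mathcal R_K$ by the lemma. On the finitely many values of $\ell_S$, the function $F$ agrees with a polynomial over $K$. Thus $F\circ\ell_S\in\mathcal R_K$, and the lemma gives (iii).

Finally, (i) is the case of (iii) in which $F$ is the indicator function of $\{1\}$. ∎

Step 1 also generalizes. This recovers the sufficient condition for integrality of [FK, Theorem 4.10].

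**Proposition 4.** *Let $f:G\to\mathbb Z$ be a class function such that $f(g)$ depends only on the subgroup $\langle g\rangle$. Then $M_f$ has integer eigenvalues.*

*Proof.* Since $\langle g\rangle=\langle g^{-1}\rangle$, the function $f$ is symmetric. Fix a character $\chi$. For a cyclic subgroup $C$, let $s(C)$ be the sum of $\chi$ over the generators of $C$. By (R2),

$$\sum_{C'\le C}s(C')=\sum_{g\in C}\chi(g)\in\mathbb Q .$$

By induction on $|C|$, every $s(C)$ is rational. The sum $\sum_g f(g)\chi(g)$ is an integer combination of the $s(C)$, so it is rational too. By Lemma 2 the integer matrix $M_f$ has rational, hence integer, eigenvalues. ∎

Propositions 3 and 4 show that every connected normal Cayley graph with power-closed connection set has integral distance spectrum. In a finite linear group, the fixed space of $g$ depends only on $\langle g\rangle$. So Theorem 1 holds equally for finite reflection groups over any field or over the quaternions. For the same reason, Proposition 4 gives the integrality of the codimension spectrum [FK, Corollary 4.11].

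Finally, Foster-Greenwood and Kriloff raise the possibility of a non-computational proof of $(*)$ for the exceptional groups, which is their Lemma 5.3. It follows at once from $\ell\in\mathcal R$. This is the only place in this note where a field automorphism is used.

**Corollary 5.** *Statement $(*)$ holds in every complex reflection group.*

*Proof.* Let $g$ have order $n$, and let $k$ be coprime to $n$. Let $\zeta$ be a primitive $n$th root of unity, and let $\sigma$ be the automorphism of $\mathbb Q(\zeta)$ with $\sigma(\zeta)=\zeta^k$. In any representation the eigenvalues of $g$ are powers of $\zeta$, so $\chi(g^k)=\sigma(\chi(g))$ for every character $\chi$. By Step 3, $\ell$ is a rational combination of characters. Hence $\ell(g^k)=\sigma(\ell(g))$, which equals $\ell(g)$ because $\ell(g)$ is an integer. ∎
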